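\documentclass[oneside,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bbp}{\mathbb{P}}
\newcommand{\relbndry}{\partial(G,\mathbb{P})}
\newcommand{\Sep}{\mathcal{S}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[A short proof of the splitting theorem]{A short proof of the splitting theorem for local cut points in Bowditch boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of Haulmark's splitting theorem: if the Bowditch boundary of a relatively hyperbolic group with tame peripherals is connected, is not a circle, and has a non-parabolic local cut point, then the group splits over a $2$-ended subgroup. A pigeonhole argument turns the local cut point into a loxodromic cut pair, and the splitting is read off from the translates of this one pair. Translates that are linked by crossings lie on a common simple closed curve, and this observation replaces the theory of necklaces. No reduction to boundaries without global cut points is needed.
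\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A group $G$ that is hyperbolic relative to a family of subgroups $\bbp$ acts on a compact metrizable space $\relbndry$, its Bowditch boundary \cite{Bow12}. The ways in which small sets separate this space reflect the ways in which $G$ splits. For example, the boundary is connected exactly when $G$ has no splitting over a finite subgroup relative to $\bbp$.

The next case concerns {\it local cut points}, the points whose complement is disconnected or has more than one end. Bowditch \cite{Bow98} proved that a $1$-ended hyperbolic group whose boundary is not a circle splits over a $2$-ended subgroup if and only if its boundary has a local cut point. Guralnik \cite{Gur05} carried part of Bowditch's analysis over to relatively hyperbolic groups whose boundaries have no global cut points. Haulmark \cite[Theorem 1.1]{Hau19} then proved the following theorem, in which global cut points are allowed. Our purpose is to give a simpler proof of it.

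\begin{theorem}[Splitting Theorem]
\label{thm:main}
Let $(G,\bbp)$ be a relatively hyperbolic group whose boundary $\relbndry$ is connected and is not a circle. Suppose that the peripherals are tame or, more generally, that $\relbndry$ is locally connected.
\begin{enumerate}
\item If $\relbndry$ has a non-parabolic local cut point, then $G$ splits relative to $\bbp$ over a $2$-ended subgroup.
\item If $G$ splits relative to $\bbp$ over a non-parabolic $2$-ended subgroup, then $\relbndry$ has a non-parabolic local cut point.
\end{enumerate}
\end{theorem}

The peripherals are {\it tame} if each of them is finitely presented, has one or two ends, and has no infinite torsion subgroup. Tameness serves only to make the boundary locally connected, by a theorem of Bowditch \cite{Bow01}. Dasgupta and Hruska \cite{DH24} have since shown that a connected Bowditch boundary is always locally connected, and they point out that Haulmark's result therefore holds without tameness. Thus what is new here is the proof, not the statement.

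The proof in \cite{Hau19} first passes to a piece of the boundary without global cut points, using the maximal peripheral splitting and decomposition theory. There it classifies local cut points by valence, following \cite{Bow98}, and shows that stabilizers of necklaces are relatively quasiconvex. Circular pieces are handled by recognizing their stabilizers as virtual surface groups. A loxodromic cut pair is finally converted into a splitting by enlarging the peripheral structure and identifying the new boundary. The construction of the JSJ tree by Haulmark and Hruska \cite{HH23} rests on the same analysis of local cut points.

Shorter arguments are known in more restricted settings. Papasoglu \cite{Pap01} gave a direct proof for hyperbolic groups that starts from a separating pair of points, and he notes that it does not recover the statement about local cut points. Haulmark and Manning \cite{HM26} construct cube complexes from families of cut sets in spaces without cut points, and they obtain trees when the cut sets do not separate one another. The annulus theorems of \cite{SS00,DS00,Bow02} produce splittings from codimension-one $2$-ended subgroups.

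We use none of these splitting results. Beyond local connectedness, which is also the starting point of \cite{Bow98,Hau19}, we need only the basic facts about convergence groups, cusp uniform actions and trees listed in Section~\ref{sec:prelim}.

\subsection{Method of proof}

We make no attempt to describe all the local cut points. In Section~\ref{sec:reduction} we magnify a single one. A local separation can cut a fixed compact set in only finitely many ways, so two magnifications agree there. The element carrying one to the other is loxodromic, and its fixed points separate the boundary.

In Section~\ref{sec:pairs} we call the translates of this pair {\it walls}, and we group walls that are linked by crossings into {\it clusters}. The clusters are the vertices of a connected graph, and $G$ acts on the block tree of this graph. The main observation is that a simple closed curve passing through a wall must pass through every wall that crosses it. So a cluster lies on one simple closed curve. If the boundary is not a circle, it follows that clusters are not dense, which makes the action nontrivial. The order on the same curve shows that the edge groups we need are virtually cyclic.

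In Section~\ref{sec:splitting} we show that the limit set of such an edge group separates the boundary. This excludes finite edge groups and also proves part (2).

Several of the ideas have earlier sources. Producing loxodromic cut pairs by magnification goes back to \cite[Section 5]{Bow98}, and pigeonhole constructions of periodic cut sets appear in \cite{CM11,Bar18}. Clusters are a form of the cross-connected components of Scott and Swarup \cite{SS03}, and our tree is modeled on their regular neighborhood and on the tree in \cite{Pap01}. Papasoglu also uses a simple closed curve to recognize the circle. The cyclic order on crossing pairs is familiar from \cite{Bow98,Bow02}; the point here is to obtain it directly from a curve in the boundary. In the absence of cut points, Lemma~\ref{lem:finite} is essentially in \cite{Pap01,HM26}. Lemma~\ref{lem:separation} is a known argument \cite{GM18,HH23}, included for completeness.

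\section{Preliminaries}
\label{sec:prelim}

This section fixes terminology and states the results that we quote. Finite groups count as virtually cyclic, so a virtually cyclic group is either finite or $2$-ended.

\subsection{Convergence group actions}

An action of $G$ on a compact metrizable space $M$ is a {\it convergence action} if every sequence of distinct elements has a subsequence $(g_n)$ for which there are points $x,b\in M$ with
\begin{equation}
\label{eq:conv}
\begin{aligned}
g_n&\to b &&\text{locally uniformly on } M\setminus\{x\},\\
g_n^{-1}&\to x &&\text{locally uniformly on } M\setminus\{b\}.
\end{aligned}
\end{equation}
A point $x$ is {\it conical} if there is a sequence as in \eqref{eq:conv} such that $g_nx$ converges to a point $a\ne b$. An element of infinite order fixes one or two points, and in the second case it is {\it loxodromic}. An infinite subgroup that fixes a point $p$ and has no loxodromic elements is {\it parabolic}, and $p$ is then a {\it parabolic point}. The following facts are standard \cite{Tuk94,Tuk98,Bow99}.

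\begin{proposition}
\label{prop:conv}
Suppose $G$ has a convergence action on a connected space $M$ with more than one point.
\begin{enumerate}
\item The action on the space of distinct triples is proper.
\item The fixed points $h^{\pm}$ of a loxodromic element $h$ can be labeled so that $h^{\pm n}\to h^{\pm}$ locally uniformly on $M\setminus\{h^{\mp}\}$. They are conical, and $\langle h\rangle$ acts properly and cocompactly on $M\setminus\{h^+,h^-\}$.
\item If $Q$ is open, $\emptyset\ne\overline Q\ne M$ and $h\overline Q\subset Q$, then $h$ is loxodromic, $h^+\in Q$ and $h^-\notin\overline Q$.
\item Conical points are not parabolic, and the stabilizer of a non-parabolic point is virtually cyclic.
\end{enumerate}
\end{proposition}

\subsection{Relatively hyperbolic groups and their boundaries}

The pair $(G,\bbp)$ is {\it relatively hyperbolic} if $G$ acts properly by isometries on a proper hyperbolic geodesic space $X$ in the following way. The family $\bbp$ consists of the maximal parabolic subgroups for the convergence action on $\partial X$. There is an equivariant family of disjoint open horoballs $B_p$, one at each parabolic point $p$, and $G$ acts cocompactly on the complement of their union. Since $X$ is proper and the horoballs are disjoint, a bounded set meets only finitely many of them.

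The Bowditch boundary is $\relbndry=\partial X$. The {\it limit set} $\Lambda(E)$ of a subgroup $E$ is the set of points of $\partial X$ at which an $E$-orbit in $X$ accumulates. It is empty if $E$ is finite. If $E$ is $2$-ended, it is the fixed set of any element of infinite order in $E$.

\begin{proposition}[\cite{Bow12}]
\label{prop:gf}
Every non-parabolic point of $\relbndry$ is conical. The stabilizer of a parabolic point $p$ belongs to $\bbp$ and acts properly and cocompactly on $\relbndry\setminus\{p\}$. If $\relbndry$ has more than two points, then every orbit is dense.
\end{proposition}

\begin{theorem}[\cite{Bow01}]
If $(G,\bbp)$ has tame peripherals and $\relbndry$ is connected, then $\relbndry$ is locally connected.
\end{theorem}

Theorem~\ref{thm:main} is vacuous when the boundary has at most one point. For the rest of the paper, $M=\relbndry$ is connected, is locally connected, and has more than one point. We fix a metric $d$ on $M$.

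\subsection{Splittings}

All actions on trees are without inversions. An element with no fixed vertex is {\it hyperbolic}, and it translates along an axis. A finitely generated group with no fixed vertex contains a hyperbolic element \cite[Section I.6.5]{Ser80}. By Bass--Serre theory, $G$ {\it splits over $E$ relative to $\bbp$} exactly when it acts on a tree so that every member of $\bbp$ fixes a vertex and $E$ is the stabilizer of an edge $e$ on the axis of a hyperbolic element. To pass from such an action to an amalgam or HNN extension, collapse all edges outside the orbit of $e$.

We obtain our tree from a connected graph $\Gamma$ with more than one vertex. A {\it block} of $\Gamma$ is a maximal connected subgraph that has no cut vertex of its own. The {\it block tree} $T$ has the vertices and the blocks of $\Gamma$ as its vertices, each block being joined to the vertices it contains. This bipartite graph is a tree; see \cite[Section 3.1]{Die17}, where the argument does not use finiteness. For a vertex $Y$ of $\Gamma$, the components of $T-Y$ correspond to the components of $\Gamma-Y$, and hence so do the edges of $T$ at $Y$.

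\subsection{Local cut points in Peano continua}

Connected open subsets of $M$ are arcwise connected \cite[Section 31]{Wil70}. If $O$ is a connected open neighborhood of $x$, then by local connectedness every component of $O\setminus\{x\}$ is open and accumulates at $x$. Since such neighborhoods form a base at $x$, the point $x$ is a local cut point if and only if $O\setminus\{x\}$ is disconnected for some such $O$.

A closed set $F$ {\it separates} two points, or two sets, if they lie in different components of $M\setminus F$. A {\it loxodromic cut pair} is the fixed set of a loxodromic element, provided its complement is disconnected.

\begin{lemma}
\label{lem:conical}
If $x$ is conical, then $M\setminus\{x\}$ is connected.
\end{lemma}

\begin{proof}
Take $g_n$, $a$ and $b$ as in the definition of a conical point, and a connected neighborhood $V$ of $b$ with $a\notin\overline V$. Given $y,z\ne x$, for large $n$ the connected set $g_n^{-1}V$ contains $y$ and $z$ but not $x$.
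\end{proof}

\section{Reduction}
\label{sec:reduction}

In this section we reduce part (1) of Theorem~\ref{thm:main} to a statement about loxodromic cut pairs.

\begin{proposition}
\label{prop:closing}
If $M$ has a non-parabolic local cut point, then it has a loxodromic cut pair.
\end{proposition}

\begin{proof}
Let $x$ be a non-parabolic local cut point. Choose a connected open neighborhood $O$ of $x$ and a continuous surjection $f\colon O\setminus\{x\}\to\{0,1\}$. Since $x$ is conical, there is a sequence $(g_n)$ as in \eqref{eq:conv} with $g_nx\to a\ne b$. Put $f_n=f\circ g_n^{-1}$, a continuous function on $g_nO\setminus\{g_nx\}$.

Let $Q$ be an open neighborhood of $a$ with $b\notin\overline Q$, and let $S=\overline Q\setminus Q$. Cover $S$ by connected open sets $O_1,\dots,O_r$ whose closures miss $a$ and $b$. After discarding finitely many terms, we have
\[
g_nx\in Q\setminus\textstyle\bigcup_i O_i
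\qquad\text{and}\qquad
\overline Q\cup\bigcup_i O_i\subset g_nO
\]
for every $n$. So $f_n$ is defined and constant on each $O_i$. Passing to a subsequence, we may assume that $f_n|_S$ does not depend on $n$.

This restriction is not constant. Indeed, let $U$ be any component of $O\setminus\{x\}$. The connected set $g_nU$ accumulates at $g_nx\in Q$, and for large $n$ it contains points near $b$. It therefore meets $S$, so $f_n|_S$ takes the value $f(U)$.

Now $g_n^{-1}\to x$ uniformly on $\overline Q$, and $g_1x\in Q$. Hence for some large $n$ the element $h=g_1g_n^{-1}$ satisfies $h\overline Q\subset Q$. By Proposition~\ref{prop:conv}(3), $h$ is loxodromic, with $h^+\in Q$ and $h^-\notin\overline Q$. The compact set $D=\overline Q\setminus hQ$ misses $h^\pm$, and its translates $h^kD$ form a locally finite closed cover of $M\setminus\{h^+,h^-\}$. The only overlaps between distinct translates are $h^kD\cap h^{k+1}D=h^{k+1}S$.

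The function $f_1$ is defined on all of $D$, because $g_1x=hg_nx\in hQ$. For $s\in S$ we have
\[
f_1(hs)=f(g_n^{-1}s)=f_n(s)=f_1(s).
\]
So $f_1|_D$ extends to a continuous $h$-invariant function $M\setminus\{h^+,h^-\}\to\{0,1\}$. It is not constant on $S$, so $M\setminus\{h^+,h^-\}$ is disconnected.
\end{proof}

\section{Cut pairs in $\relbndry$}
\label{sec:pairs}

This section is devoted to the following result.

\begin{proposition}
\label{prop:tree}
Suppose $M$ has a loxodromic cut pair and is not a circle. Then $G$ acts on a tree so that every member of $\bbp$ fixes a vertex, some element is hyperbolic, and the edges of its axis have virtually cyclic stabilizers.
\end{proposition}

Fix a loxodromic cut pair $\{h^+,h^-\}$. Its translates are called {\it walls}, and the components of the complement of a wall are its {\it sides}.

\subsection{Walls and clusters}

By Proposition~\ref{prop:conv}(2) and (4), walls contain no parabolic points. Distinct walls are disjoint, since two loxodromic elements with a common fixed point lie in a virtually cyclic group and so have a common nontrivial power. If $w=\{a,b\}$ is a wall, then $M\setminus\{a\}$ and $M\setminus\{b\}$ are connected by Lemma~\ref{lem:conical}. Hence every side $U$ of $w$ accumulates at both points, and $\overline U=U\cup w$.

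\begin{lemma}
\label{lem:null}
For each $\epsilon>0$, only finitely many walls have diameter at least $\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are distinct walls $\{g_nh^+,g_nh^-\}$ with $g_nh^\pm\to a^\pm$ and $a^+\ne a^-$. Fix $z\ne a^\pm$. After multiplying $g_n$ on the right by a power of $h$, we may assume that for large $n$ the points $g_n^{-1}z$ lie in a fixed compact subset of $M\setminus\{h^+,h^-\}$. The triples $(h^+,h^-,g_n^{-1}z)$ and their images $(g_nh^+,g_nh^-,z)$ then stay in a compact set of distinct triples. This contradicts Proposition~\ref{prop:conv}(1).
\end{proof}

A wall $w'$ {\it crosses} a wall $w$ if it separates the two points of $w$. In that case the closure of each side of $w$ meets $w'$, and so each side of $w$ contains a point of $w'$. Thus $w$ has exactly two sides, and $w$ crosses $w'$.

Crossing generates an equivalence relation on walls. The union of the walls in one class is a {\it wall cluster}. A {\it cluster} is either a wall cluster or a set $\{p\}$ with $p$ parabolic. The clusters are pairwise disjoint and are permuted by $G$.

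\begin{lemma}
\label{lem:oneside}
If a wall $w$ is not contained in a cluster $Y$, then $Y$ lies in one side of $w$.
\end{lemma}

\begin{proof}
This is clear if $Y$ is a parabolic point. Otherwise each wall in $Y$ misses $w$ and does not cross it, so it lies in one side of $w$. Two walls in different sides of $w$ cannot cross, since each lies in a connected set that misses the other. So all the walls in $Y$ lie in the same side.
\end{proof}

\subsection{The stabilizer of a cluster}

In this subsection $Y$ is a cluster containing more than one wall, and $N=\overline Y$. Every wall in $Y$ is crossed by another, and $N$ has at least four points.

\begin{lemma}
\label{lem:circle}
The set $N$ lies on a simple closed curve $C\subset M$. For each wall $w\subset Y$, the two arcs of $C\setminus w$ lie in different sides of $w$.
\end{lemma}

\begin{proof}
Take crossing walls $\{a,b\}$ and $\{c,c'\}$ in $Y$. By Lemma~\ref{lem:conical}, there is an arc from $a$ to $b$ that misses $c'$, and this arc must pass through $c$. Likewise there is an arc from $a$ to $b$ through $c'$. The interiors of these arcs lie in different sides of $\{a,b\}$, so their union is a simple closed curve $C$.

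Suppose that $w\subset C$ and that $w'$ crosses $w$. Each of the two arcs of $C\setminus w$ joins the points of $w$, and so contains a point of $w'$. Hence $w'\subset C$, and the two arcs lie in different sides of $w$. By induction along chains of crossings, $Y\subset C$.
\end{proof}

\begin{lemma}
\label{lem:adjacent}
If no wall in $Y$ separates the distinct points $y,y'\in N$, then $N$ lies in one of the two closed arcs of $C$ with endpoints $y$ and $y'$.
\end{lemma}

\begin{proof}
Call these arcs $I$ and $I'$. A wall in $Y$ with one point in the interior of each would separate $y$ from $y'$, by Lemma~\ref{lem:circle}. So every wall in $Y$ lies in $I$ or in $I'$. If $w\subset I$ and $w'\subset I'$ are distinct walls, then the subarc of $I$ joining the points of $w$ misses $w'$, so they do not cross. Hence all the walls in $Y$ lie in the same arc.
\end{proof}

The curve $C$ need not be invariant under $\Stab(Y)$, but the next lemma shows that the order it induces on $N$ is intrinsic.

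\begin{lemma}
\label{lem:order}
Let $s,t,y,y'$ be distinct points of $N$. Then $\{s,t\}$ separates $y$ from $y'$ in $M$ if and only if it does so in $C$.
\end{lemma}

\begin{proof}
Separation in $M$ implies separation in $C$. Conversely, suppose that $y$ and $y'$ lie in different arcs of $C\setminus\{s,t\}$ but are joined by a path in $M\setminus\{s,t\}$. Since $N$ is closed, some subpath has its interior outside $N$ and its endpoints $z,z'\in N$ in different arcs of $C\setminus\{s,t\}$. No wall in $Y$ separates $z$ from $z'$. But $s,t\in N$ lie in different arcs of $C\setminus\{z,z'\}$, contrary to Lemma~\ref{lem:adjacent}.
\end{proof}

\begin{lemma}
\label{lem:edge}
Suppose a side $U_w$ is chosen for each wall $w\subset Y$, and that these sides have a common point. If a subgroup $E\le\Stab(Y)$ satisfies $gU_w=U_{gw}$ for all $g\in E$ and all $w\subset Y$, then $E$ is virtually cyclic.
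\end{lemma}

\begin{proof}
The set
\[
J=N\cap\bigcap_{w\subset Y}\overline{U_w}
\]
is $E$-invariant. It is nonempty: follow a path from a common point of the sides $U_w$ to $N$, and take the first point of $N$ on it.

No wall in $Y$ separates two points of $J$. If $J$ contained three points, then by Lemma~\ref{lem:adjacent} the set $N$ would miss all three open arcs into which they divide $C$. This is impossible, as $N$ has at least four points. So $J$ has one or two points, and after passing to a subgroup of index at most two we may assume that $E$ fixes a point $p\in J$.

If $p$ is not parabolic, we are done by Proposition~\ref{prop:conv}(4). If $p$ is parabolic, then $E$ acts properly on $M\setminus\{p\}$. The orbit of a point of $N\setminus\{p\}$ is then a closed discrete subset of the line $C\setminus\{p\}$. By Lemma~\ref{lem:order} with $s=p$, the group $E$ preserves betweenness on this orbit. Joining consecutive points of the orbit gives a connected graph of degree at most two, on which $E$ acts vertex-transitively with finite stabilizers. Hence $E$ is virtually cyclic.
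\end{proof}

\subsection{The graph of clusters}

For distinct clusters $Y$ and $Z$, let $\Sep(Y,Z)$ be the set of walls that separate $Y$ from $Z$.

\begin{lemma}
\label{lem:finite}
The set $\Sep(Y,Z)$ is finite.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{lem:null}, there are walls $w_n\in\Sep(Y,Z)$ converging to a single point $p$.

Suppose first that $p$ is conical. Then neither $Y$ nor $Z$ equals $\{p\}$, so by Lemma~\ref{lem:conical} some path in $M\setminus\{p\}$ joins $Y$ to $Z$. This path misses $w_n$ for large $n$, a contradiction.

Now suppose that $p$ is parabolic, with stabilizer $P$. Since $p\notin w_n$, each $w_n$ separates $p$ from $Y$ or from $Z$. After passing to a subsequence, there is a point $y\ne p$ that every $w_n$ separates from $p$. Choose a compact set $K\subset M\setminus\{p\}$ with $PK=M\setminus\{p\}$, and elements $k_n\in P$ such that $k_nw_n$ meets $K$. As $w_n\to p$, no element occurs infinitely often among the $k_n$. By properness, $k_ny\to p$.

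Only finitely many walls have diameter at least $d(p,K)/2$, and none of them contains $p$. So some connected neighborhood of $p$ misses every wall that meets $K$. For large $n$ this neighborhood contains $k_ny$. But $k_nw_n$ meets $K$ and separates $k_ny$ from $p$, a contradiction.
\end{proof}

Let $\Gamma$ be the graph whose vertices are the clusters, with distinct clusters $Y$ and $Z$ adjacent when $\Sep(Y,Z)=\emptyset$. The group $G$ acts on $\Gamma$.

\begin{lemma}
\label{lem:graph}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item It is connected.
\item If $w$ is a wall in a cluster $Y$, then all the clusters in a component of $\Gamma-Y$ lie in the same side of $w$.
\item A parabolic point is not a cut vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We join $Y$ to $Z$ by induction on the size of $\Sep(Y,Z)$. Suppose $w\in\Sep(Y,Z)$, and let $W$ be the cluster containing $w$. It is enough to show that $\Sep(Y,W)$ and $\Sep(W,Z)$ are contained in $\Sep(Y,Z)\setminus\{w\}$. By symmetry we treat only the first.

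Let $U$ and $V$ be the sides of $w$ containing $Y$ and $Z$, and let $w'\in\Sep(Y,W)$. Then $w'$ misses $W$, and in particular $w'\ne w$. The connected set $\overline U$ meets both $Y$ and $W$, so it meets $w'$. By Lemma~\ref{lem:oneside}, $w'\subset U$. Thus $w'$ misses the connected set $\overline V$, which contains $Z$ and meets $W$. So $Z$ and $W$ lie in the same side of $w'$, and $w'\in\Sep(Y,Z)$.

(2) By Lemma~\ref{lem:oneside}, each cluster other than $Y$ lies in a side of $w$. Adjacent ones lie in the same side, by the definition of $\Gamma$.

(3) A wall separating two clusters separates a given parabolic point from at least one of them. So the neighbors of a parabolic point are pairwise adjacent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $Y$ be a wall cluster, and let $U_1$ and $U_2$ be distinct sides of a wall in $Y$. The set $\overline Y$ is either a pair of points or, by Lemma~\ref{lem:circle}, a subset of a simple closed curve. Since $M$ is not a circle, $\overline Y\ne M$. Orbits are dense, so there are $k,k_1,k_2\in G$ with $h^-\notin k\overline Y$ and $k_ih^+\in U_i$. For large $n$, the elements $g_i=k_ih^nk$ satisfy $g_iY\subset U_i$. By Lemma~\ref{lem:graph}(2), the clusters $g_1Y$ and $g_2Y$ lie in different components of $\Gamma-Y$.

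Let $T$ be the block tree of $\Gamma$. It is bipartite, so $G$ acts on it without inversions. Each member of $\bbp$ fixes the vertex given by its parabolic point. The vertex $Y$ is an interior point of the segment $[g_1Y,g_2Y]$ in $T$, so no vertex of $T$ is equidistant from $Y$, $g_1Y$ and $g_2Y$. Hence $\langle g_1,g_2\rangle$ fixes no vertex, and it contains a hyperbolic element.

Let $e$ be an edge of the axis of this element. By Lemma~\ref{lem:graph}(3), parabolic points are leaves of $T$, so one endpoint of $e$ is a wall cluster $Z$. The stabilizer $E$ of $e$ preserves $Z$ and a component $\Delta$ of $\Gamma-Z$. If $Z$ is a single wall, then $E$ is virtually cyclic by Proposition~\ref{prop:conv}(4). Otherwise, for each wall $w\subset Z$ let $U_w$ be the side containing the clusters of $\Delta$. These sides have a common point and are permuted by $E$, so $E$ is virtually cyclic by Lemma~\ref{lem:edge}.
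\end{proof}

\section{Splitting theorem}
\label{sec:splitting}

One more lemma is needed. It is used in both parts of Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:separation}
If $G$ splits relative to $\bbp$ over a virtually cyclic subgroup $E$, then $M\setminus\Lambda(E)$ is disconnected.
\end{lemma}

\begin{proof}
Let $G$ act on a tree $T$ so that the members of $\bbp$ fix vertices and $E$ is the stabilizer of an edge $e$ on the axis of a hyperbolic element $g$. Let $T_+$ and $T_-$ be the two subtrees left by removing the interior of $e$, with $g$ translating towards $T_+$.

Choose a bounded open set $K\subset X$ whose translates, together with the horoballs, cover $X$. Fix a vertex $v$ of $T$ and give the set $kK$ the label $kv$, for each $k\in G$. Equivariantly label each horoball $B_p$ by a vertex fixed by $\Stab(p)$. Let $X_\pm$ be the union of the sets whose labels lie in $T_\pm$. These two open sets cover $X$.

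A point of $X_+\cap X_-$ lies in two sets whose labels are on opposite sides of $e$. The horoballs are disjoint, so one of the two sets is a translate $kK$. Then $k^{-1}e$ lies on the segment from $v$ to the label of a set that meets $K$. There are only finitely many such segments, so $k$ lies in one of finitely many cosets $Ek_1,\dots,Ek_r$. Thus $X_+\cap X_-$ stays within a bounded distance of an $E$-orbit.

Let $M_\pm$ be the set of points of $M$ at which $X_\pm$ accumulates. These closed sets cover $M$. If $x_n^+\in X_+$ and $x_n^-\in X_-$ converge to the same point $\xi\in M$, then by hyperbolicity the geodesics $[x_n^+,x_n^-]$ also converge to $\xi$. Each of these geodesics meets $X_+\cap X_-$, so $\xi\in\Lambda(E)$. Therefore $M_+\cap M_-\subset\Lambda(E)$.

It remains to see that neither $M_+$ nor $M_-$ lies in $\Lambda(E)$. The element $g$ has infinite order and belongs to no member of $\bbp$, so it is loxodromic. For large $n$ we have $g^{\pm n}K\subset X_\pm$, and so $g^\pm\in M_\pm$. If one of $g^\pm$ belonged to $\Lambda(E)$, its virtually cyclic stabilizer would contain both $g$ and an element of infinite order in $E$. A nontrivial power of $g$ would then fix $e$, which is impossible.
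\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:closing}, $M$ has a loxodromic cut pair. By Proposition~\ref{prop:tree}, $G$ splits relative to $\bbp$ over a virtually cyclic subgroup $E$. Since $M$ is connected, Lemma~\ref{lem:separation} shows that $\Lambda(E)$ is nonempty. So $E$ is infinite, and hence $2$-ended.

(2) Suppose $G$ splits relative to $\bbp$ over a non-parabolic $2$-ended subgroup $E$. Then $\Lambda(E)=\{a,b\}$ is the fixed set of a loxodromic element, so $a$ and $b$ are conical and not parabolic. By Lemma~\ref{lem:conical}, $O=M\setminus\{b\}$ is a connected open neighborhood of $a$. By Lemma~\ref{lem:separation}, $O\setminus\{a\}$ is disconnected. Thus $a$ is a non-parabolic local cut point.
\end{proof}

\begin{remark}
If the subgroup $E$ found in part (1) is parabolic, then its fixed point is a global cut point, by Lemma~\ref{lem:separation}. So when $M$ has no global cut point and is not a circle, it has a non-parabolic local cut point exactly when $G$ splits relative to $\bbp$ over a non-parabolic $2$-ended subgroup.
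\end{remark}

\end{document}
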